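\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\mathscr{O}}
\newcommand{\cl}{\overline{\mathscr{O}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Critical Well-Posedness with Nonlinear Boundary Conditions]{Critical Well-Posedness for Parabolic Systems with Nonlinear Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35K52, 35K55, 35K59, 35K61; Secondary: 35B65, 42B37}
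\keywords{Carleson measures, compatibility conditions, critical spaces, Lopatinskii-Shapiro condition, maximal regularity, nonlinear boundary conditions, rough initial data, weights}

\begin{abstract}
We prove local well-posedness at the scaling critical regularity for quasilinear and fully nonlinear parabolic systems of any even order with nonlinear boundary conditions of Lopatinskii-Shapiro type. If the coefficients depend on the derivatives of the unknown up to order $k$, the initial value needs only $k$ bounded derivatives and small oscillation on small balls. The oscillation is measured in $\mathrm{BMO}$ for $k=0$ and in the Zygmund class $B^k_{\infty,\infty}$ for $k\geq1$. Boundary conditions of order larger than $k$ impose no compatibility condition, and those of order $k$ have to hold only approximately. These conditions characterize the initial values of solutions with small scale invariant norm, and their smallness cannot be dropped. In particular, every such system generates a local semiflow in $C^k$. The proof rests on a weighted pointwise estimate for linear problems whose coefficients vary slowly on the parabolic scale.
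\end{abstract}

\maketitle

\section{Introduction}

We consider nonlinear parabolic initial-boundary value problems
\begin{equation}\label{eq:P}
\begin{array}{rllll}
\partial_tu+\A[u]&=0, & x\in\dom, & t\in(0,T],\\
\B_j[u]&=0, & x\in\partial\dom, & t\in(0,T], & j=1,\ldots,mN,\\
u(0)&=u_0, & x\in\dom,
\end{array}
\end{equation}
on a bounded $C^\infty$-domain $\dom\subset\R^d$. The unknown takes values in $\R^N$, $\A$ is a nonlinear differential operator of order $2m$, and $\B_j$ is a scalar nonlinear differential operator of order $m_j<2m$. The linearized problems are assumed to be parabolic and to satisfy the Lopatinskii-Shapiro condition. No maximum principle, symmetry or energy is assumed. Cross-diffusion systems with nonlinear flux conditions, geometric flows of graphs with boundary and the parabolic Monge-Amp\`ere equation are of this form. We ask how rough $u_0$ may be, and to what extent it has to be compatible with the boundary conditions.

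This question is a main reason for the interest in linear problems with inhomogeneous boundary data. The classical linear theory is due to Solonnikov \cite{Sol}. Denk, Hieber $\&$ Pr\"uss \cite{DHP} determined the optimal data for maximal $L^q$-$L^p$-regularity. Meyries $\&$ Schnaubelt \cite{MS} added weights in time, and Lindemulder \cite{Lin} treated weights in time and space for all $p,q\in(1,\infty)$; also see \cite{HL}. The purpose of the weights is to admit rougher data and to remove compatibility conditions. Nonlinear theories based on linear results of this kind can be found in \cite{AT,Am90,Am93,Bel,GM,LPS,Lun,Mey}, and recently, for flows of networks, in \cite{BP}.

The nonlinear results just cited are subcritical. Suppose that the coefficients in \eqref{eq:P} depend on the derivatives of $u$ up to order $k$, and that higher derivatives enter polynomially with their natural growth. The leading part of the problem then respects the scaling
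\begin{equation}\label{eq:scaling}
u\mapsto\lambda^{-k}u(\lambda^{2m}t,\lambda x),
\end{equation}
which leaves $\|\nabla^ku_0\|_\infty$ invariant. The usual linearization requires a space of initial values that embeds into $C^k$. For the trace spaces $B^s_{p,q}$ of \cite{Lin} this forces $s>k+d/p$, whatever the temporal weight. The abstract theory of critical spaces of Pr\"uss, Simonett $\&$ Wilke \cite{PSW} does not remove the obstruction, since there the quasilinear part has to be controlled by the trace space.

At the critical level, the known results concern particular equations or problems without boundary. Following Koch $\&$ Tataru \cite{KT}, Koch $\&$ Lamm \cite{KL12,KL15} solved several geometric flows for data that are small, or close to smooth data, in $L^\infty$ or $W^{1,\infty}$. Wang \cite{Wang} and Huang $\&$ Wang \cite{HW} treated the harmonic and polyharmonic map flows in $\mathrm{BMO}$, and Hershkovits \cite{Her} started mean curvature flow from Reifenberg sets. Chen, Hu $\&$ Nguyen \cite{CHN24,CHN26} obtained critical results for a range of quasilinear equations from geometry and fluid dynamics. Auscher $\&$ Bechtel \cite{AB} recently treated second order equations in divergence form on $\R^d$ with bounded uniformly continuous data, and raised the question for systems.

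In this paper we reach the critical level for the whole class \eqref{eq:P}, for every $k\in\{0,\ldots,2m\}$. We call $u_0$ \emph{flat} if, on every small ball of radius $\rho$, it is within $\eps\rho^k$ of a polynomial of degree $k$ which almost satisfies the boundary conditions of order at most $k$. Our main result, Theorem~\ref{thm:main}, says that \eqref{eq:P} is well-posed for flat data. It also says that these are exactly the initial values of solutions which are small in a norm invariant under \eqref{eq:scaling}. Three consequences are the following.
\begin{itemize}
\item The problem generates a local semiflow in $C^k(\cl)$. For cross-diffusion systems with nonlinear flux conditions the phase space is an open subset of $C(\cl)$, and bounded $\mathrm{VMO}$ data are admissible too. For fully nonlinear systems, $C^{2m}$ suffices.
\item For $k\geq1$ the oscillation only has to be small in $B^k_{\infty,\infty}$, the largest translation invariant space with the scaling \eqref{eq:scaling}. This goes beyond the condition $\nabla^ku_0\in\mathrm{VMO}$, also in the interior of the domain.
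\item Boundary conditions of order larger than $k$ put no restriction on $u_0$, and those of order $k$ may be violated by a small amount.
\end{itemize}

Flat data need not be uniformly close to anything continuous, so we cannot linearize at a fixed state. Instead we linearize at a regularization of $u_0$ on the scale $t^{1/2m}$. The resulting coefficients may have no limit as $t\downarrow0$, but they vary slowly from one scale to the next. For such problems we prove a pointwise estimate (Proposition~\ref{prop:pointwise}) which loses a small power of the ratio of scales. For $k\geq1$ the temporal weight $t^{k/2m}$ absorbs this loss. For $k=0$ there is no such weight, and we split the data into three parts. Boundary terms live in a layer of width $t^{1/2m}$, so a spatial weight absorbs the loss. Terms in divergence form are reduced to the case $k=1$. Quadratic terms are passed to the polyharmonic heat equation, where a variant of the Carleson estimate from \cite{KT} applies.

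\emph{Outline.} Section~\ref{sec:prelim} introduces the norms, and Section~\ref{sec:main} contains the main result with examples. The linear theory is developed in Sections~\ref{sec:slow} and~\ref{sec:mr}. The main result is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\theta=\frac12$, $\tau=t^{1/2m}$, and $T>0$ is small. We write $A\lesssim B$ if $A\leq CB$, where $C$ depends only on $\dom$, the operators, the H\"older exponents and the compact sets of jets under consideration. In particular, $C$ does not depend on $T$.

\subsection{Local H\"older Norms}

For non-integer $r>0$ we denote by $C^{(r)}=C^{r/2m,r}$ the parabolic H\"older space of \cite{Sol}. For integers $n\geq0$ and $x\in\cl$ put
\[
\tau_n=2^{-n}T^{1/2m},\qquad t_n=\tau_n^{2m},\qquad Q_n(x)=[t_{n+2},t_n]\times\big(\cl\cap\overline{B}(x,\tau_n)\big).
\]
Given a function $w$ on $(0,T]\times\cl$, let $|w|_r(n,x)$ be the $C^{(r)}$-norm of $(t,y)\mapsto w(t_nt,x+\tau_ny)$ on the rescaled copy of $Q_n(x)$. For $x\in\partial\dom$ the same notation is used for functions on the lateral boundary. In inequalities between functions of $(n,x)$ we write $\tau$ for $\tau_n$. The rescaled domains are uniformly Lipschitz, so the usual product, composition and interpolation inequalities hold uniformly. Moreover, $|\partial^\alpha w|_{r-|\alpha|}\lesssim\tau^{-|\alpha|}|w|_r$.

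\subsection{Carleson Norms}

For $\psi\geq0$ on $\dom$ define
\[
E_n\psi(x)=\tau_n^{-d}\int_\dom\Big(1+\frac{|x-y|}{\tau_n}\Big)^{-d-1}\psi(y)\,dy,\qquad
\beta(n,x)=\Big(1+\frac{\dist(x,\partial\dom)}{\tau_n}\Big)^{-1}.
\]
Direct integration gives
\begin{equation}\label{eq:E}
E_n1\lesssim1,\qquad E_nE_i\psi\lesssim E_n\psi,\qquad E_n[\beta(i,\cdot)^2]\lesssim2^{n-i}\qquad(i\geq n).
\end{equation}
For $\psi=|w|_r$ and for $\psi=\beta$ we have
\begin{equation}\label{eq:submean}
\psi(n,x)^p\lesssim E_n[\psi(n,\cdot)^p](x),\qquad p=1,2.
\end{equation}
For $|w|_r$ this follows by covering $Q_n(x)$ with boundedly many overlapping cylinders of radius $\tau_n/4$. Each of them lies in $Q_n(y)$ for all $y$ in a subset of $\dom\cap B(x,2\tau_n)$ of measure $\gtrsim\tau_n^d$.

For $p=1,2$ we put
\[
\|\psi\|_{\mathcal{C}_p}^p=\sup_{n,x}\sum_{i\geq n}E_n[\psi(i,\cdot)^p](x)\eqsim\sup_{n,x}\sum_{i\geq n}\tau_n^{-d}\int_{\dom\cap B(x,\tau_n)}\psi(i,y)^p\,dy,
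\]
and we abbreviate
\[
\|w\|_{r,p}=\big\||w|_r\big\|_{\mathcal{C}_p},\qquad\|w\|_{r,\infty}=\sup_{n,x}|w|_r(n,x).
\]
By \eqref{eq:submean} and the Cauchy-Schwarz inequality,
\[
\|w\|_{r,\infty}\lesssim\|w\|_{r,2}\lesssim\|w\|_{r,1},\qquad\|vw\|_{r,1}\lesssim\|v\|_{r,2}\|w\|_{r,2},\qquad\|\tau\|_{r,1}\lesssim T^{1/2m}.
\]
If $\|w\|_{r,2}<\infty$, then $w(t)\to0$ in $L^2(\dom)$ as $t\downarrow0$.

By the \emph{boundary layer} we mean a set $\{\dist(x,\partial\dom)\leq C\tau\}$. If $w$ is supported in it, then \eqref{eq:E} shows that
\begin{equation}\label{eq:layer}
|w|_r\lesssim\beta^2\|w\|_{r,\infty},\qquad\|w\|_{r,1}\lesssim\|w\|_{r,\infty}.
\end{equation}
We fix a smooth cut-off $\chi(t,x)=\chi_0(\dist(x,\partial\dom)/\tau)$, where $\chi_0=0$ on $[0,2]$ and $\chi_0=1$ on $[3,\infty)$. We also fix an even function $0\leq\phi\in C_c^\infty(B(0,1))$ with integral one which is positive on $B(0,\frac12)$. Writing $\phi_\tau=\tau^{-d}\phi(\cdot/\tau)$ and $\Psi(y)=-y\phi(y)/2m$, we have
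\begin{equation}\label{eq:phi}
t\partial_t\phi_\tau=\tau\dv\Psi_\tau,\qquad\int\Psi=0.
\end{equation}

\section{The Main Result}\label{sec:main}

\subsection{Operators of Type $k$}

Fix $k\in\{0,\ldots,2m\}$. We write $j^\ell u(x)=(x,(\partial^\alpha u(x))_{|\alpha|\leq\ell})$ for the $\ell$-jet of $u$, and we fix an open set $G$ of $k$-jets.

\begin{defn}
A scalar operator $\mathcal{P}$ has \emph{order $\ell$ and type $k$} in the following two cases.
\begin{itemize}
\item[(a)] $\ell\leq k$, and $\mathcal{P}[u]=p(j^ku)$ with $p\in C^\infty(G)$ independent of the derivatives of order larger than $\ell$.
\item[(b)] $\ell>k$, and $\mathcal{P}[u]$ is a finite sum of \emph{monomials}
\[
p(j^ku)\,\partial^{\alpha_1}u_{i_1}\cdots\partial^{\alpha_s}u_{i_s},\qquad p\in C^\infty(G),\quad s\geq0,\quad|\alpha_1|,\ldots,|\alpha_s|>k,
\]
whose \emph{weight} $\sum_i(|\alpha_i|-k)$ is at most $\ell-k$. We call $s$ the number of \emph{factors}.
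\end{itemize}
In both cases the part of order $\ell$ of the linearization of $\mathcal{P}$ at $u$ depends only on $z=j^ku$. It is denoted by $\mathcal{P}_\#(z,\partial)$.
\end{defn}

We assume that the $N$ components of $\A$ have order $2m$ and type $k$, and that $\B_j$ has order $m_j<2m$ and type $k$. Every smooth problem is of type $2m$, and every quasilinear system with fully nonlinear boundary conditions is of type $2m-1$. In applications one takes $k$ as small as possible.

\subsection{Assumptions on $(\A,\B_1,\ldots,\B_{mN})$}

Let $\nu$ be the inner unit normal of $\partial\dom$. We impose the following two conditions.
\begin{itemize}
\item[$(\mathrm{E})$] If $z\in G$ lies over a point of $\cl$ and $\xi\in\R^d\setminus\{0\}$, then the eigenvalues of $\A_\#(z,i\xi)$ have positive real part.
\item[$(\mathrm{LS})$] Let $z\in G$ lie over $x\in\partial\dom$, let $\xi\perp\nu=\nu(x)$ and $\operatorname{Re}\lambda\geq0$, with $(\lambda,\xi)\neq0$. Then for every $h\in\mathbb{C}^{mN}$ the problem
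\[
\lambda w+\A_\#(z,i\xi+\nu\partial_y)w=0\quad(y>0),\qquad\B_{j,\#}(z,i\xi+\nu\partial_y)w(0)=h_j
\]
has exactly one solution that vanishes at infinity.
\end{itemize}

A \emph{solution} of \eqref{eq:P} is a function $u\in C^\infty((0,T]\times\cl;\R^N)$ with $j^ku\in G$ which satisfies the first two lines of \eqref{eq:P}, and for which $u(t)\to u_0$ in $L^1(\dom)$ as $t\downarrow0$. We measure its size by
\[
[u]_T=\sup_{n,x}\,\inf_{\widehat P}\,\tau_n^{-k}|u-\widehat P|_{2m+\theta}(n,x)+\begin{cases}\|\tau\nabla u\|_{2m-1+\theta,2},&k=0,\\0,&k\geq1.\end{cases}
\]
Here $\widehat P$ ranges over the polynomials in time and space of parabolic degree at most $k$. These depend on time only if $k=2m$. The quantity $[u]_T$ is invariant under \eqref{eq:scaling}, and $|\partial^\alpha u|\lesssim[u]_T\,t^{(k-|\alpha|)/2m}$ for $k<|\alpha|\leq2m$.

\subsection{Statement of the Main Result}

\begin{defn}\label{def:flat}
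Let $K\subset G$ be compact and $\eps,R>0$. A function $u_0\in L^1(\dom;\R^N)$ is \emph{$(\eps,R,K)$-flat} if for every $x\in\cl$ and $\rho\in(0,R]$ there is a polynomial $P$ of degree at most $k$ with $z=j^kP(x)\in K$ such that
\begin{itemize}
\item[$(\mathrm{F1})$] $\displaystyle\rho^{-d}\int_{\dom\cap B(x,\rho)}|u_0-P|\,dy\leq\eps\rho^k$;
\item[$(\mathrm{F2})$] $|\B_j[P](x)|\leq\eps\rho^{k-m_j}$ if $x\in\partial\dom$ and $m_j\leq k$;
\item[$(\mathrm{F3})$] $|\B_{j,\#}(z)\,\A[P](x)|\leq\eps$ if $x\in\partial\dom$, $m_j=0$ and $k=2m$.
\end{itemize}
\end{defn}

Flatness persists when $R$ is decreased. Since $K$ is compact, it is also preserved under limits in $L^1$.

\begin{thm}\label{thm:main}
Assume $(\mathrm{E})$ and $(\mathrm{LS})$. Let $K\subset G$ be compact and let $K'\subset G$ be a compact neighbourhood of $K$. There are $\eps_0,c,C>0$ such that the following holds for $0<R\leq\eps\leq\eps_0$ and $T=(cR)^{2m}$.
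\begin{itemize}
\item[(i)] \emph{Existence.} If $u_0$ is $(\eps,R,K)$-flat, then \eqref{eq:P} has a solution $u$ on $(0,T]$ with $j^ku\in K'$ and $[u]_T\leq C\eps$. Every $u(t)$ is $(C\eps,cR,K')$-flat.
\item[(ii)] \emph{Uniqueness.} This is the only solution with initial value $u_0$ for which $u(t)$ is $(C\eps,cR,K')$-flat for all small $t$.
\item[(iii)] \emph{Stability.} For $k=0$, the solutions belonging to two $(\eps,R,K)$-flat initial values satisfy $\|u-\tilde u\|_\infty\leq C\|u_0-\tilde u_0\|_\infty$. For $k\geq1$, if $(\eps,R,K)$-flat initial values converge in $L^1$, then the solutions and their spatial derivatives up to order $2m$ converge locally uniformly on $(0,T]\times\cl$.
\item[(iv)] \emph{Necessity.} If $u$ is a solution on $(0,T]$ with $j^ku\in K$ and $[u]_T\leq\eps$, then $u_0$ is $(C\eps,cR,K')$-flat.
\end{itemize}
\end{thm}

Let $\mathcal{M}$ be the set of all $u_0\in C^k(\cl;\R^N)$ with $j^ku_0(\cl)\subset G$ such that $\B_j[u_0]=0$ on $\partial\dom$ whenever $m_j\leq k$. If $k=2m$, we also require $\B_{j,\#}(j^ku_0)\A[u_0]=0$ on $\partial\dom$ whenever $m_j=0$.

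\begin{cor}\label{cor:flow}
For every $u_0\in\mathcal{M}$ the problem \eqref{eq:P} has a unique maximal solution in $C([0,T_*);C^k(\cl))$, and these solutions form a continuous local semiflow on $\mathcal{M}$. Suppose that $T_*<\infty$, and let $K\subset G$ be compact. Then for $t$ close to $T_*$ the function $u(t)$ is not $(\eps_0,c^{-1}(T_*-t)^{1/2m},K)$-flat. In particular, there is no sequence $s_n\uparrow T_*$ for which $u(s_n)$ converges in $\mathcal{M}$.
\end{cor}

\begin{remark}
For $k=0$, condition (F1) says that $u_0$ has small $\mathrm{BMO}$-seminorm on balls of radius at most $R$. For $k\geq1$ it is Campanato's description of smallness in $B^k_{\infty,\infty}$ on these scales. Given (F1), and up to constants, condition (F2) for $m_j<k$ is the classical condition $\B_j[u_0]=0$. For $m_j=k$ it is an approximate version of that condition.

Functions with essential $k$-jet range in a compact subset of $G$ and $\nabla^ku_0\in\mathrm{VMO}$ satisfy (F1) for every $\eps$ and small $R$. For $k\geq1$ there are many others. Kahane \cite{Kah} constructed non-trivial sets $S\subset\R$ for which the primitive of $1_S$ lies in the little Zygmund class. Such a primitive satisfies (F1) with $k=1$, although its slope takes only the values $0$ and $1$.
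\end{remark}

\begin{remark}
Coefficients and boundary data that depend smoothly on time are included. One adds a component $\sigma$ with $\partial_t\sigma+(-\Delta)^m\sigma=1$, $\sigma(0)=0$ and $\partial_\nu\Delta^i\sigma=0$ for $0\leq i<m$. Then $\sigma=t$, and the enlarged system is triangular.
\end{remark}

\begin{ex}
\leavevmode
\begin{itemize}
\item[(i)] \emph{Cross-diffusion systems} ($m=1$, $k=0$). Consider
\[
\partial_tu=\dv(a(x,u)\nabla u)+f(x,u,\nabla u),\qquad a(x,u)\partial_\nu u=g(x,u),
\]
where $f$ is a polynomial of degree at most two in $\nabla u$. Let $G$ be the set on which the spectrum of the matrix $a$ lies in the open right half-plane. Then $(\mathrm{E})$ and $(\mathrm{LS})$ hold. The problem is well-posed for every $u_0\in\mathrm{VMO}$ whose graph lies in a compact subset of $G$, without any compatibility condition.
\item[(ii)] \emph{Surface diffusion with a contact angle} ($m=2$, $k=1$). Let $g$ be the metric of the graph of $u$, let $V=(1+|\nabla u|^2)^{1/2}$ and $H=\dv(\nabla u/V)$, and consider
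\[
\partial_tu=-V\Delta_gH,\qquad\partial_\nu u/V=\cos\vartheta(x),\qquad g^{ij}\nu_i\partial_jH=0.
\]
After a linear change of variables, the principal parts are multiples of $\Delta^2$, $\partial_\nu$ and $\partial_\nu\Delta$. So $(\mathrm{E})$ and $(\mathrm{LS})$ hold for all slopes. Every $C^1$-graph that satisfies the angle condition up to a small error is admissible. This includes the flat initial state in Mullins' grooving problem \cite{Mul} for angles close to $\pi/2$, on any smooth cross-section $\dom$.
\item[(iii)] \emph{The parabolic Monge-Amp\`ere equation} ($m=1$, $k=2$). The problem $\partial_tu=\log\det\nabla^2u$, $h(\nabla u)=0$ is well-posed for uniformly convex $u_0\in C^2(\cl)$ with $h(\nabla u_0)=0$ and $\nu\cdot(\nabla h)(\nabla u_0)\neq0$ on $\partial\dom$.
\end{itemize}
\end{ex}

\begin{ex}[Smallness cannot be dropped]
Let $\dom=(0,1)$, and consider $\partial_tu=u''+(u')^2$ for $u$ with values in $\mathbb{C}=\R^2$. This is of type $0$. Impose $u=0$ on $\partial\dom$ and take $u_0\equiv i\lambda$. For small $|\lambda|$, Theorem~\ref{thm:main} applies. For $\lambda=\pi$ there is no bounded solution on any time interval. Indeed, $e^u$ would be the bounded solution of the heat equation with boundary value $1$ and initial value $-1$. That solution is real and has a zero for every small $t$. So $\eps$ has to be small in (F2). The same argument with $u'=0$ on $\partial\dom$ and $u_0=i\pi1_{(0,1/2)}$ shows that it has to be small in (F1).
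\end{ex}

\section{Linear Problems with Slowly Varying Coefficients}\label{sec:slow}

\subsection{Classical Results}

We use the following Schauder theory \cite[Theorems~4.9 and~4.11]{Sol}. Consider a linear system of order $2m$ with $mN$ boundary conditions of orders $m_j<2m$, which satisfies $(\mathrm{E})$ and $(\mathrm{LS})$ at every point. Let $r>0$ be non-integer. Assume that the interior coefficients and the right-hand side $f$ belong to $C^{(r)}$, and that the coefficients and the datum $g_j$ of the $j$-th boundary condition belong to $C^{(2m-m_j+r)}$.
\begin{itemize}
\item[(S1)] If the data vanish near $t=s$, then there is a unique solution in $C^{(2m+r)}([s,T]\times\cl)$ with zero initial value.
\item[(S2)] The $C^{(2m+r)}$-norm of a solution on a cylinder is bounded by its supremum and the norms of the data on a cylinder with the same final time, an earlier initial time and a larger radius. The constant is uniform for bounded families of coefficients and boundary charts whose principal symbols range in a compact set satisfying $(\mathrm{E})$ and $(\mathrm{LS})$.
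\end{itemize}

\begin{lemma}\label{lem:liouville}
Let $H$ be $\R^d$ or a half-space. Let $w\in C^{(2m+\theta)}_{\mathrm{loc}}((0,1]\times\overline H)$ solve, with zero data, a problem with constant coefficients that satisfies $(\mathrm{E})$ and $(\mathrm{LS})$. Assume that its local H\"older norms grow at most polynomially in $y$, locally uniformly in $t$. If $e^{-\langle y\rangle}w(t)\to0$ weakly in $L^2(H)$ as $t\downarrow0$, then $w=0$.
\end{lemma}
\begin{proof}
Here $\langle y\rangle=(1+|y|^2)^{1/2}$. The function $\tilde w=e^{-\langle y\rangle}w$ belongs to $C^1((0,1];L^2)\cap C((0,1];H^{2m})$. It solves a homogeneous problem with the same principal part and with lower order coefficients in $C_b^\infty$. By the resolvent estimate of Agranovich $\&$ Vishik \cite{AV}, the $L^2$-realization of this problem generates an analytic semigroup $S$. Hence $\tilde w(t)=S(t-s)\tilde w(s)$. As $s\downarrow0$, $S(t-s)\to S(t)$ in norm and $\tilde w(s)\to0$ weakly. So $\tilde w(t)=0$.
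\end{proof}

\subsection{A Pointwise Estimate}

Fix a compact set $K\subset G$. Let $z:(0,T]\times\cl\to K$ be smooth, with $z(t,x)$ lying over $x$. We call $z$ \emph{$\eps$-slow} if
\[
T^{1/2m}\leq\eps\qquad\text{and}\qquad t^l\tau^{|\alpha|}|\partial_t^l\partial^\alpha z|\leq\eps\quad\text{for }1\leq l+|\alpha|\leq2m+3.
\]
Choose smooth matrices $a_{l\gamma}$ on $G$ with $\A_\#(z,\partial)=\sum_{l=1}^d\sum_{|\gamma|=2m-1}a_{l\gamma}(z)\partial_l\partial^\gamma$, and put
\[
Lw=\dv\big(a(z)\nabla^{2m-1}w\big):=\sum_{l,\gamma}\partial_l\big(a_{l\gamma}(z)\partial^\gamma w\big),\qquad B_jw=\B_{j,\#}(z,\partial)w.
\]
We study the problem
\begin{equation}\label{eq:lin}
\partial_tw+Lw=f\quad\text{in }(0,T]\times\dom,\qquad B_jw=g_j\quad\text{on }(0,T]\times\partial\dom.
\end{equation}
For $r\in\{\theta,1+\theta\}$ we define the local size $D$ of the data and a weight $\omega$ by
\begin{align*}
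D(n,x)&=|tf|_r(n,x)+\beta(n,x)\sum_j\sup_{y\in\partial\dom}|\tau^{m_j}g_j|_{2m-m_j+r}(n,y),\\
\omega(n,x)^2&=\sum_{i\geq n}2^{(i-n)/2}E_n[D(i,\cdot)^2](x).
\end{align*}

\begin{prop}\label{prop:pointwise}
There is an $\eps_*>0$, depending on $K$, such that the following holds if $z$ is $\eps_*$-slow.
\begin{itemize}
\item[(a)] If $\omega$ is finite, then \eqref{eq:lin} has a solution with $|w|_{2m+r}\lesssim\omega$.
\item[(b)] If $w$ solves \eqref{eq:lin} with zero data, $\|w\|_{2m+\theta,\infty}<\infty$, and $w(t)\to0$ in $L^1(\dom)$ as $t\downarrow0$, then $w=0$.
\end{itemize}
\end{prop}
\begin{proof}
We use a blow-up argument in the manner of Simon \cite{Sim}. From \eqref{eq:submean} and \eqref{eq:E} we get
\begin{equation}\label{eq:omega}
D\lesssim\omega,\qquad E_n[\omega(l,\cdot)^2](x)\lesssim2^{-(l-n)/2}\omega(n,x)^2\qquad(l\geq n).
\end{equation}

(I) Multiply the data by a smooth function of $t/t_l$ which vanishes near $0$ and equals one on $[1,\infty)$. The local size of the truncated data is $\lesssim D$, uniformly in $l$. Let $w$ be the corresponding solution given by (S1), extended by zero to small times. It vanishes on $Q_n(x)$ for all large $n$, and also whenever $\omega(n,x)=0$. Hence
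\[
M=\sup_{n,x}|w|_{2m+r}(n,x)/\omega(n,x)<\infty,
\]
where $0/0=0$. We claim that $M\lesssim1$ if $\eps_*$ is small. Then (a) follows from the Arzel\`a-Ascoli theorem as $l\to\infty$.

(II) If the claim fails, there is a sequence of problems with $\eps$-slow coefficients such that $\eps\to0$ and $M\to\infty$. We suppress the index of the sequence. Choose $(n,x)$ with $|w|_{2m+r}(n,x)\geq\frac12M\omega(n,x)>0$, and put
\[
\tilde w(t,y)=\frac{w(t_nt,x+\tau_ny)}{M\omega(n,x)},\qquad0<t\leq1,\quad x+\tau_ny\in\cl.
\]
Along a subsequence, the rescaled domains converge smoothly on compact sets to $H$, which is $\R^d$ or a half-space. The rescaled coefficients converge on compact sets to the constants belonging to some $z_\infty\in K$. If $H$ is a half-space, then $z_\infty$ lies over a point of $\partial\dom$ whose inner normal is that of $H$. So the limit problem satisfies $(\mathrm{E})$ and $(\mathrm{LS})$.

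By \eqref{eq:omega},
\[
E_n\big[|w|_{2m+r}(l,\cdot)^2\big](x)\lesssim2^{-(l-n)/2}M^2\omega(n,x)^2\qquad(l\geq n).
\]
The same bound without the factor $M^2$ holds for $D$. Together with \eqref{eq:submean}, this has three consequences. First, $\tilde w$ is locally bounded in $C^{(2m+r)}$, with polynomial growth in $y$. Second, the rescaled data tend to zero in the local H\"older norms. Third,
\[
\int|\tilde w(t,y)|^2(1+|y|)^{-d-1}\,dy\lesssim t^{1/4m}.
\]
A subsequence of $\tilde w$ therefore converges locally uniformly to a function as in Lemma~\ref{lem:liouville}, which must be zero. By (S2), the $C^{(2m+r)}$-norm of $\tilde w$ on the rescaled copy of $Q_n(x)$ tends to zero. But this norm is at least $\frac12$.

(III) If (b) fails for arbitrarily small $\eps_*$, we normalize $\|w\|_{2m+\theta,\infty}=1$ and repeat (II) with $M\omega$ replaced by $1$. The functions $\tilde w$ are now uniformly bounded. Since $L$ is in divergence form and $\tilde w$ has zero initial value,
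\[
\Big|\int\tilde w(t)\cdot\varphi\,dy\Big|\lesssim\int_0^ts^{-1+1/2m}\,ds\;\|\nabla\varphi\|_1\qquad\text{for }\varphi\in C_c^\infty(H).
\]
So the limit is bounded and tends to zero weakly as $t\downarrow0$. Lemma~\ref{lem:liouville} and (S2) give the same contradiction.
\end{proof}

\section{Maximal Regularity in the Critical Spaces}\label{sec:mr}

For $k\geq1$ we define spaces $X$ and $Y$ by the norms
\[
\|w\|_X=\|\tau^{-k}w\|_{2m+\theta,\infty},\qquad\|f\|_Y=\|\tau^{-k}tf\|_{\theta,\infty}.
\]
For $k=0$ we put
\begin{align*}
\|w\|_X&=\|w\|_{2m+\theta,\infty}+\|\tau\nabla w\|_{2m-1+\theta,2},\\
\|f\|_Y&=\inf\big\{\|F\|_{1+\theta,2}+\|h\|_{\theta,1}:tf=\tau\dv F+h\big\}.
\end{align*}
In this case $X$ consists of the functions of finite norm with $w(t)\to0$ in $L^1(\dom)$ as $t\downarrow0$. In all cases $X$ is a Banach space. The space $Z$ of boundary data $g=(g_j)$ has the norm
\[
\|g\|_Z=\sum_j\sup_{n\geq0,\,y\in\partial\dom}|\tau^{m_j-k}g_j|_{2m-m_j+\theta}(n,y).
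\]

\begin{prop}\label{prop:mr}
Let $z$ be $\eps$-slow with values in $K$, where $\eps$ is small depending on $K$. Then for every $(f,g)\in Y\times Z$ the problem \eqref{eq:lin} has a unique solution $w=\mathscr{S}(f,g)\in X$, and $\|w\|_X\lesssim\|f\|_Y+\|g\|_Z$.
\end{prop}

For $k=0$ we need the following lemma. For $m=1$ its Carleson estimate is essentially that of \cite{KT,Wang}.

\begin{lemma}\label{lem:heat}
Let $k=0$ and $\|h\|_{\theta,1}\leq1$. Extend $H=\chi h/t$ by zero to $\R^d$, and let
\[
w(t)=\int_0^te^{-(t-s)(-\Delta)^m}H(s)\,ds.
\]
Then the restriction of $w$ to $\dom$ belongs to $X$, and $\|w\|_X\lesssim1$.
\end{lemma}
\begin{proof}
The kernel $\Gamma$ of the semigroup satisfies
\[
|\Gamma(t,x)|\lesssim\tau^{-d}(1+|x|/\tau)^{-d-1},\qquad|\nabla\Gamma(t,x)|\lesssim|x|^{-d-1}.
\]
The assumption gives $|tH|\lesssim1$ and $\int_0^{t_n}\int_B|H|\lesssim\tau_n^d$ for every ball $B$ of radius $\tau_n$. Splitting the time integral at $t/2$, we obtain $\|w\|_\infty\lesssim1$. This remains true if $H$ is replaced by its restriction to any measurable set. Moreover, $\|w(t)\|_1\lesssim\int_0^t\|H(s)\|_1\,ds\to0$ as $t\downarrow0$.

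We next show that, for every ball $B$ of radius $\tau_n$,
\begin{equation}\label{eq:carleson}
\int_0^{t_n}\int_B|\tau\nabla w|^2\,dy\,\frac{dt}{t}\lesssim\tau_n^d.
\end{equation}
By the bound for $\nabla\Gamma$, the part of $H$ outside $2B$ contributes $O(\tau_n^{-1})$ to $\nabla w$ on $(0,t_n]\times B$. This suffices for that part. So we may replace $H$ by its restriction to $(0,t_n)\times2B$ and consider $w$ for all $t>0$. Then $\|H\|_{L^1}\lesssim\tau_n^d$, and $\|w(t)\|_2^2\leq\|w\|_\infty\|w(t)\|_1\to0$ as $t\downarrow0$. The energy identity gives
\[
\int_0^\infty\big(\|(-\Delta)^{m/2}w\|_2^2+t\|H\|_2^2\big)\,dt\leq\big(\|w\|_\infty+\|tH\|_\infty\big)\|H\|_{L^1}\lesssim\tau_n^d.
\]
By Plancherel's theorem, it remains to check that solutions of $\zeta'+|\xi|^{2m}\zeta=b$ satisfy
\[
\int_0^\infty|\xi|^2t^{1/m-1}|\zeta|^2\,dt\lesssim\int_0^\infty\big(|\xi|^{2m}|\zeta|^2+t|b|^2\big)\,dt.
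\]
By scaling we may take $|\xi|=1$. The range $t\geq1$ is trivial. For $t\leq1$ we have $|\zeta(t)|\leq2\int_0^2|\zeta|+\int_t^2|b|$, and Hardy's inequality applies. This proves \eqref{eq:carleson}.

Finally, return to the original $H$ and rescale a fixed enlargement of $Q_n(x)$ in $(0,T]\times\R^d$ to unit size. Testing the equation with a bump function shows that the time derivative of a weighted spatial mean of $w$ is bounded by $\|\nabla w(t)\|_{L^2}+\|H\|_\infty$. By Poincar\'e's inequality, $w$ differs in $L^2$ from a constant by $O(\|\nabla w\|_{L^2}+\|H\|_\infty)$. The interior Schauder estimate then gives
\[
\|\nabla w\|_{C^{(2m-1+\theta)}}\lesssim\|\nabla w\|_{L^2}+\|H\|_{C^{(\theta)}},\qquad\|w\|_{C^{(2m+\theta)}}\lesssim\|w\|_\infty+\|H\|_{C^{(\theta)}},
\]
with the right-hand sides taken on the enlarged cylinder. Together with \eqref{eq:carleson} and $\|h\|_{\theta,2}\lesssim1$, these two estimates yield $\|w\|_X\lesssim1$.
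\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mr}]
Uniqueness is Proposition~\ref{prop:pointwise}(b). For existence, let the data have norm less than one. If $k\geq1$, then $D\lesssim\tau^k$ and hence $\omega\lesssim\tau^k$, so Proposition~\ref{prop:pointwise}(a) applies directly. Now let $k=0$, and write $tf=\tau\dv F+h$ with $\|F\|_{1+\theta,2}+\|h\|_{\theta,1}\leq1$.

(I) Let $w_1$ be the function from Lemma~\ref{lem:heat}. The operator $L-(-\Delta)^m$ is in divergence form, so
\[
t(\partial_t+L)w_1=\chi h+\tau\dv F_1,\qquad\|F_1\|_{1+\theta,2}\lesssim\|\tau\nabla w_1\|_{2m-1+\theta,2}\lesssim1.
\]

(II) We show that for every $\widetilde F$ there is a $w_2$ with
\begin{equation}\label{eq:div}
t(\partial_t+L)w_2=\tau\dv\widetilde F,\qquad\|w_2\|_{2m+\theta,2}\lesssim\|\widetilde F\|_{1+\theta,2}.
\end{equation}
No boundary condition is imposed here. For $l=1,\ldots,d$, apply Proposition~\ref{prop:pointwise}(a) with $r=1+\theta$, right-hand side $\tau\widetilde F_l/t$ and zero boundary data. The solution $W_l$ satisfies
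\[
\tau_n^{-2}|W_l|_{2m+1+\theta}(n,\cdot)^2\lesssim\sum_{i\geq n}2^{-3(i-n)/2}E_n\big[|\widetilde F|_{1+\theta}(i,\cdot)^2\big].
\]
Apply $E_{n_0}$, sum over $n\geq n_0$ and use \eqref{eq:E}. This gives $\|\tau^{-1}W_l\|_{2m+1+\theta,2}\lesssim\|\widetilde F\|_{1+\theta,2}$. Hence $w=\sum_l\partial_lW_l$ obeys the estimate in \eqref{eq:div}, and
\[
t(\partial_t+L)w=\tau\dv(\widetilde F-F'),\qquad F'=\tau^{2m-1}\sum_l\partial_l[a(z)]\,\nabla^{2m-1}W_l.
\]
As $z$ is $\eps$-slow, $\|F'\|_{1+\theta,2}\lesssim\eps\|\widetilde F\|_{1+\theta,2}$. For small $\eps$ we repeat the construction with $F'$ and sum the resulting geometric series. This proves \eqref{eq:div}, which we use with $\widetilde F=F-F_1$. Note that $w_2\in X$.

(III) It remains to solve \eqref{eq:lin} with right-hand side $(1-\chi)h/t$ and boundary data $g_j-B_j(w_1+w_2)$. For these data $D\lesssim\beta$ by \eqref{eq:layer}. So \eqref{eq:E} yields
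\[
\sum_{n\geq n_0}E_{n_0}[\omega(n,\cdot)^2]\lesssim\sum_{n\geq n_0}\sum_{i\geq n}2^{(i-n)/2}2^{n_0-i}\lesssim1.
\]
Proposition~\ref{prop:pointwise}(a) gives a solution $w_3$ with $\|w_3\|_{2m+\theta,2}\lesssim1$. Then $w=w_1+w_2+w_3$ has the required properties.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

We start with an observation for $k=0$. In this case the product rule gives
\begin{equation}\label{eq:split}
\A[u]=\dv\big(a(j^0u)\nabla^{2m-1}u\big)+\mathcal{Q}[u],
\end{equation}
where every monomial of $\mathcal{Q}$ has weight less than $2m$ or has at least two factors. Suppose that $j^0u$ lies in a compact subset of $G$ and that $[u]_T+T^{1/2m}\lesssim\eta\leq1$. Each term of $t\mathcal{Q}[u]$ is a product of bounded functions. It contains either a factor $\tau$ or two factors of the form $\tau^{|\alpha|}\partial^\alpha u$ with $\alpha\neq0$. The same holds for the linearization $t\mathcal{Q}'[u]y$, in each term of which one occurrence of $u$ is replaced by $y$. Hence
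\begin{equation}\label{eq:Q}
\|t\mathcal{Q}[u]\|_{\theta,1}\lesssim\eta,\qquad\|t\mathcal{Q}'[u]y\|_{\theta,1}\lesssim\eta\|y\|_X,\qquad\|\A[u]\|_Y\lesssim\eta.
\end{equation}

\subsection{Necessary Conditions on the Initial Value}

\begin{prop}\label{prop:nec}
Let $K'\subset G$ be a compact neighbourhood of the compact set $K$, and let $\eps$ be small. Let $u$ be a solution on $(0,T]$ with $j^ku\in K$, $[u]_T\leq\eps$ and $T^{1/2m}\leq\eps$. Then $u(t)$ is $(C\eps,T^{1/2m},K')$-flat for every $t\in[0,T]$.
\end{prop}
\begin{proof}
Flatness passes to $L^1$-limits, so let $t>0$. Fix $x\in\cl$ and $\rho\leq T^{1/2m}$, and put $\sigma=\rho^{2m}$. Let $\widehat P$ be the Taylor polynomial of $u$ of parabolic degree $k$ at $(\max\{t,\sigma\},x)$, and take $P=\widehat P(t,\cdot)$.

Unless $k=2m$ and $t<\sigma$, the jet $j^kP(x)$ is a value of $j^ku$, and the left-hand sides of (F2) and (F3) vanish. For (F3) this is seen by differentiating the boundary condition in time. In the exceptional case, $P$ differs from the Taylor polynomial of $u(\sigma)$ by the constant $(t-\sigma)\partial_tu(\sigma,x)=O(\sigma)$. Then $j^kP(x)\in K'$, and the left-hand sides of (F2) and (F3) are $O(\sigma)$. For $m_j=0$ that of (F2) is $O(\sigma^2)$, because $\B_{j,\#}\partial_tu=0$. These bounds suffice, since $\rho\leq\eps$.

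It remains to prove (F1). For $t\geq\sigma$ it follows from Taylor's theorem, so let $t<\sigma$. Suppose first that $k\geq1$. On $\cl\cap B(x,\rho)$ we have
\[
|u(\sigma)-\widehat P(\sigma)|\lesssim\eps\rho^k,\qquad|\partial_s(u-\widehat P)(s)|\lesssim\eps s^{k/2m-1}\log(2\sigma/s)\quad(s\leq\sigma).
\]
The logarithm is needed only for $k=2m$, where it comes from adding the oscillations of $\partial_su$ along a chain of cylinders. Integration over $[t,\sigma]$ gives (F1).

Now let $k=0$, so that $P=u(\sigma,x)$. A chain of cylinders gives
\[
|u(s,y)-P|\lesssim\eps\log(2\sigma/s)\qquad(s\leq\sigma,\ |y-x|\leq2\rho).
\]
Let $\varphi$ be supported in $\dom\cap B(x,\rho)$ with $|\varphi|\leq1$. With $\tau=s^{1/2m}$, put
\[
I(s)=\int_\dom(u(s)-P)\cdot\chi(s)\,(\phi_\tau*\varphi)\,dy.
\]
Then $|I(\sigma)|\lesssim\eps\rho^d$. Also $|I(t)-\int(u(t)-P)\cdot\varphi|\lesssim\eps\rho^d$. Indeed, $|\phi_\tau*u-u|\lesssim\eps$ outside the boundary layer, and the layer meets $B(x,2\rho)$ in a set of measure $\lesssim\rho^{d-1}\tau$.

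By \eqref{eq:Q}, $s\partial_su=\tau\dv F+h$ with $\|F\|_{1+\theta,2}+\|h\|_{\theta,1}\lesssim\eps$. We use \eqref{eq:phi} and integrate by parts. The terms in which $\chi$ is differentiated are supported in the layer, and we obtain
\begin{align*}
|sI'(s)|\lesssim{}&\eps\rho^{d-1}\tau\log(2\sigma/s)\\
&+\int_{\dom\cap B(x,2\rho)}\Big(|F|\,|(\nabla\phi)_\tau*\varphi|+|\tau\nabla u|\,|\Psi_\tau*\varphi|+|h|\Big)\,dy.
\end{align*}
Since $\nabla\phi$ and $\Psi$ have mean zero, the Cauchy-Schwarz inequality and Plancherel's theorem give $\int_t^\sigma|I'(s)|\,ds\lesssim\eps\rho^d$. Taking the supremum over $\varphi$ proves (F1).
\end{proof}

\subsection{An Approximate Solution}

Let $u_0$ be $(\eps,R,K)$-flat, where $R\leq\eps$ and $\eps$ is small. Let $T=(cR)^{2m}$, with a small $c\leq\frac12$ that depends only on $\dom$.

For $x\in\cl$, project $u_0$ orthogonally onto the polynomials of degree at most $k$ in $L^2(\dom,\phi_\tau(x-y)\,dy)$. Let $S_\tau u_0(x)$ be the value of this polynomial at $x$. The Gram matrix in the basis $((y-x)/\tau)^\alpha$ is uniformly positive definite. Hence $S_\tau$ has a smooth kernel, supported in $|x-y|\leq\tau$, whose derivatives of order $l$ in $(\tau,x)$ are $O(\tau^{-d-l})$. The operator $S_\tau$ reproduces polynomials of degree at most $k$, and $S_\tau u_0\to u_0$ in $L^1$. We put
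\[
v(t)=\begin{cases}S_\tau u_0,&k<2m,\\S_\tau u_0-t\A[S_\tau u_0],&k=2m.\end{cases}
\]

Given $(n,x)$, let $P$ be the polynomial from Definition~\ref{def:flat} for $x$ and $\rho=2\tau_n$. Put $\widehat P=P$ if $k<2m$, and $\widehat P=P-t\A[P](x)$ if $k=2m$. By (F1), $|S_\tau u_0-P|_r(n,x)\lesssim\eps\tau_n^k$ for every $r$. Since $\tau_n\leq\eps$, it follows that
\begin{equation}\label{eq:v}
|v-\widehat P|_r(n,x)\lesssim\eps\tau_n^k,\qquad|j^kv-j^kP(x)|_r(n,x)\lesssim\eps\qquad\text{for every }r.
\end{equation}
In particular, $z=j^kv$ is $C\eps$-slow and stays within $C\eps$ of $K$.

\begin{lemma}\label{lem:approx}
We have $[v]_T+\|\partial_tv+\A[v]\|_Y+\|(\B_j[v])_j\|_Z\lesssim\eps$.
\end{lemma}
\begin{proof}
(I) Let $\mathcal{P}$ have order $\ell>k$. By \eqref{eq:v}, each factor satisfies $|\partial^\alpha v|_r\lesssim\eps\tau^{k-|\alpha|}$. A monomial without factors is $O(1)$, and hence $O(\eps\tau^{-1})$. Thus $|\mathcal{P}[v]|_r\lesssim\eps\tau^{k-\ell}$. This settles the $\B_j$ with $m_j>k$. Together with \eqref{eq:v}, it also settles the first two terms of the lemma when $1\leq k<2m$. For $k=2m$ these follow from \eqref{eq:v} and
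\[
\partial_tv+\A[v]=\partial_t(v-\widehat P)+\big(\A[v]-\A[P](x)\big).
\]

(II) Let $m_j\leq k$ and $x\in\partial\dom$. By \eqref{eq:v},
\begin{equation}\label{eq:Bv}
|\B_j[v]-\B_j[\widehat P]|_r(n,x)\lesssim\eps\tau_n^{k-m_j}.
\end{equation}
By (F2) we have $|\B_j[\widehat P](t,x)|\lesssim\eps\tau_n^{k-m_j}$ for $t\leq t_n$. For $k=2m$ this uses Taylor's theorem in $t$, together with (F3) if $m_j=0$. As $n$ and $x$ are arbitrary, $|\B_j[v]|\lesssim\eps\tau^{k-m_j}$ on the whole lateral boundary. By \eqref{eq:Bv}, the same pointwise bound holds for $\B_j[\widehat P]$ on the lateral part of $Q_n(x)$.

The function $\B_j[\widehat P]$ has bounded derivatives of all orders. So its rescaled H\"older seminorms of order larger than $k+1$ are $O(\tau_n^{k+1})$. Interpolation gives $|\B_j[\widehat P]|_r(n,x)\lesssim\eps\tau_n^{k-m_j}$ on the lateral boundary for every $r$. By \eqref{eq:Bv}, the same holds for $\B_j[v]$.

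(III) Let $k=0$. Then $v=\phi_\tau*(1_\dom u_0)$ where $\dist(x,\partial\dom)\geq\tau$. Put $F=\chi\,\Psi_\tau*(1_\dom u_0)$. We claim that
\begin{equation}\label{eq:bmo}
\|\tau\nabla v\|_{2m-1+\theta,2}+\|F\|_{1+\theta,2}\lesssim\eps.
\end{equation}
Both local norms are $O(\eps)$ everywhere, so the cylinders in the boundary layer are handled by \eqref{eq:E}. On the other cylinders, Sobolev's inequality bounds the local norms by $L^2$-averages of finitely many functions $\Phi_\tau*u_0$, where $\Phi\in C_c^\infty(B(0,1))$ has mean zero. In these convolutions we may subtract a constant $b$ from $u_0$. For a ball $B$ of radius $\tau_n$, Plancherel's theorem and the John-Nirenberg inequality on $\dom$ give, with a suitable $b$,
\[
\int_0^{\tau_n}\int_B\big|\Phi_\tau*(1_\dom(u_0-b))\big|^2\,dy\,\frac{d\tau}{\tau}\lesssim\int_{\dom\cap2B}|u_0-b|^2\,dy\lesssim\eps^2\tau_n^d.
\]
This proves \eqref{eq:bmo}, and with it $[v]_T\lesssim\eps$.

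By \eqref{eq:phi}, $h=t\partial_tv-\tau\dv F$ is supported in the boundary layer. So $\|h\|_{\theta,1}\lesssim\eps$ by \eqref{eq:layer}, and $\|\partial_tv\|_Y\lesssim\eps$. Finally, $\|\A[v]\|_Y\lesssim\eps$ by \eqref{eq:Q}.
\end{proof}

\subsection{The Nonlinear Remainder}

Let $L$ and $B=(B_j)$ be the operators of Section~\ref{sec:slow} for $z=j^kv$, and define
\[
\mathcal{R}(w)=\Big(\A[v+w]-\A[v]-Lw,\ \big(\B_j[v+w]-\B_j[v]-B_jw\big)_j\Big).
\]

\begin{lemma}\label{lem:rem}
Let $\eta\geq\eps$ be small. If $\|w\|_X,\|\tilde w\|_X\leq\eta$, then
\[
\|\mathcal{R}(w)-\mathcal{R}(\tilde w)\|_{Y\times Z}\lesssim\eta\|w-\tilde w\|_X.
\]
For $k=0$ it is not needed that $w$ and $\tilde w$ have zero initial value.
\end{lemma}
\begin{proof}
It suffices to estimate the derivative of $\mathcal{R}$ at $w$ in a direction $y$. Put $u=v+w$. Let $\mathcal{P}$ have order $\ell\leq2m$, and set $r=2m-\ell+\theta$ and $\ell'=\min\{k,\ell\}$. By \eqref{eq:v},
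\[
|j^{\ell'}u|_r\lesssim1,\qquad|j^{\ell'}u-j^{\ell'}v|_r\lesssim\eta,\qquad|\partial^\alpha u|_r\lesssim\eta\tau^{k-|\alpha|}\quad(k<|\alpha|\leq\ell).
\]
Write $\mathcal{P}'[u]y=\sum_{|\alpha|\leq\ell}p_\alpha\partial^\alpha y$. For $|\alpha|=\ell$, $p_\alpha$ is a smooth function of $j^{\ell'}u$. It therefore differs from the corresponding coefficient of $\mathcal{P}_\#(z,\partial)$ by $O(\eta)$ in $|\cdot|_r$. For $|\alpha|<\ell$, $p_\alpha$ is a sum of monomials of weight at most $\ell-|\alpha|$. As in step (I) of the previous proof, $|p_\alpha|_r\lesssim\eta\tau^{|\alpha|-\ell}$. Hence
\[
\big|\mathcal{P}'[u]y-\mathcal{P}_\#(z,\partial)y\big|_r\lesssim\eta\tau^{-\ell}|y|_{2m+\theta}.
\]
This is the required estimate for the boundary operators. For $k\geq1$ it also covers $\A$, because $|Ly-\A_\#(z,\partial)y|_\theta\lesssim\eps\tau^{-2m}|y|_{2m+\theta}$.

For $k=0$, the splitting \eqref{eq:split} gives $t(\A'[u]y-Ly)=\tau\dv F+t\mathcal{Q}'[u]y$, where
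\[
F=\tau^{2m-1}\Big(\big(a(j^0u)-a(j^0v)\big)\nabla^{2m-1}y+\big(\partial_ua(j^0u)\,y\big)\nabla^{2m-1}u\Big).
\]
We have $\|F\|_{1+\theta,2}\lesssim\eta\|y\|_X$, and the last term is estimated in \eqref{eq:Q}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:flow}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (iv) is contained in Proposition~\ref{prop:nec}.

\emph{Existence.} Let $w\in X$ be small. By Proposition~\ref{prop:mr}, $u=v+w$ satisfies the equation and the boundary conditions if and only if
\[
w=\Theta(w):=-\mathscr{S}\Big(\big(\partial_tv+\A[v],(\B_j[v])_j\big)+\mathcal{R}(w)\Big).
\]
By Lemma~\ref{lem:rem} we can fix $\eta_0>0$ such that $\Theta$ is $\frac12$-Lipschitz on the ball of radius $\eta_0$ in $X$. By Lemma~\ref{lem:approx}, $\|\Theta(0)\|_X\lesssim\eps$. So for small $\eps_0$ there is a fixed point, and it satisfies $\|w\|_X\lesssim\eps$. The argument also applies with $T$ replaced by any $t_l$. Thus we have in addition:
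\begin{itemize}
\item[(U)] On each interval $(0,t_l]$ there is only one $w\in X$ with $\|w\|_X\leq\eta_0$ for which $v+w$ satisfies the equation and the boundary conditions.
\end{itemize}
The function $u=v+w$ tends to $u_0$ in $L^1$ and satisfies $[u]_T\lesssim\eps$. Its $k$-jet stays within $C\eps$ of $K$.

Smoothness for $t>0$ follows by the usual bootstrap. We flatten the boundary and take difference quotients of $u$ in time and in the tangential directions. They solve linear problems to which (S2) applies with uniform constants. So the corresponding derivatives of $u$ belong locally to $C^{(2m+\theta)}$. By $(\mathrm{E})$ the equation can be solved for the pure normal derivative of order $2m$, and hence $u\in C^{(2m+1+\theta)}_{\mathrm{loc}}$. We continue by induction, and argue in the same way in the interior.

Finally, apply Proposition~\ref{prop:nec} with a compact set lying between $K$ and $K'$. This shows that every $u(t)$ is flat, and completes the proof of (i).

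\emph{Uniqueness.} Two solutions that agree up to a positive time agree wherever both are defined. Indeed, slightly beyond the last time of agreement their difference solves a homogeneous linear problem satisfying $(\mathrm{E})$ and $(\mathrm{LS})$, so (S1) applies.

We first prove the following statement. Let $u$ be a solution such that $u(t)$ is $(\eps,R,K)$-flat for all small $t$, where $R\leq\eps\leq\eps_0$. Then $u$ is the solution $v+w$ constructed above for its initial value.

For small $s>0$, let $v^s+w^s$ be the solution constructed from the datum $u(s)$. Since $u$ is smooth near $\{s\}\times\cl$, Taylor's theorem gives
\[
|u(s+\cdot)-v^s|_{2m+\theta}\leq C_s\tau^{k+1}.
\]
For $k=2m$ we use the equation here. Hence $u(s+\cdot)-v^s$ has $X$-norm at most $\eta_0$ on $(0,t_l]$ if $l$ is large. By (U) and the preceding observation,
\begin{equation}\label{eq:restart}
u(s+\cdot)=v^s+w^s\quad\text{wherever both sides are defined.}
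\end{equation}
Therefore $\|u(s+\cdot)-v^s\|_X\lesssim\eps$ on an interval $(0,t_l]$ that does not depend on $s$.

Now let $s\downarrow0$. Since $u(s)\to u_0$ in $L^1$, the datum $u_0$ is flat and $v^s\to v$ smoothly on compact subsets of $(0,T]\times\cl$. By Fatou's lemma, $\|u-v\|_X\lesssim\eps$ on $(0,t_l]$. Also $u(t)-v(t)\to0$ in $L^1$ as $t\downarrow0$. For small $\eps_0$, property (U) gives $u=v+w$.

To obtain (ii), apply this statement with $(C\eps,cR,K')$ in place of $(\eps,R,K)$, after decreasing $\eps_0$ once more.

\emph{Stability.} Let $k\geq1$, and let flat initial values converge in $L^1$. The approximate solutions converge smoothly on compact sets, and the corrections are bounded by $C\eps$ in $X$. By the Arzel\`a-Ascoli theorem and (U), the corrections converge to the correction belonging to the limit datum.

Let $k=0$ and $\delta=\|\tilde u_0-u_0\|_\infty$. Since the solutions are bounded, we may assume that $\delta$ is small. Put $y=\tilde v-v=S_\tau(\tilde u_0-u_0)$. The argument in step (III) of Lemma~\ref{lem:approx} gives $\|y\|_X+\|\partial_ty\|_Y\lesssim\delta$. With $L$, $B$ and $\mathcal{R}$ taken at $v$, we have
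\[
\tilde w-w=-\mathscr{S}\Big((\partial_ty+Ly,By)+\mathcal{R}(y+\tilde w)-\mathcal{R}(w)\Big).
\]
By Lemma~\ref{lem:rem}, $\|\tilde w-w\|_X\leq C\delta+\frac12\|\tilde w-w\|_X$. Hence $\|\tilde u-u\|_\infty\lesssim\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flow}]
Let $\mathcal{N}\subset\mathcal{M}$ be compact. Taking Taylor polynomials in Definition~\ref{def:flat}, we see that all elements of $\mathcal{N}$ are $(\eps(R),R,K)$-flat. Here $K$ is a fixed compact set, $\eps(R)\geq R$, and $\eps(R)\to0$ as $R\to0$. So they have solutions on a common interval.

By \eqref{eq:v} and the bound for $w$, we have $\|u(t)-u_0\|_{C^k}\lesssim\eps(R)$ for $t\leq(cR)^{2m}$, uniformly over $\mathcal{N}$. Together with Theorem~\ref{thm:main}(iii), this gives continuity in time and continuous dependence in $C^k$ on the common interval.

A solution that is continuous in $C^k$ maps compact time intervals to compact subsets of $\mathcal{M}$. Hence it is unique by Theorem~\ref{thm:main}(ii). For the same reason, finitely many steps extend the continuous dependence to every compact subinterval of $[0,T_*)$.

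Finally, suppose that $u(t)$ is $(\eps_0,R,K)$-flat with $R=c^{-1}(T_*-t)^{1/2m}\leq\eps_0$. By Theorem~\ref{thm:main}(i) and \eqref{eq:restart}, $u$ extends smoothly to the time $T_*$, with $u(T_*)\in\mathcal{M}$. This contradicts maximality. The last assertion follows because a convergent sequence in $\mathcal{M}$ is uniformly flat.
\end{proof}

\end{document}
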